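\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=0.75\paperwidth]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Sharp uniform-in-time propagation of chaos]{Sharp uniform-in-time relative entropy estimates for Kac's approximation of the Landau equation}
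\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of entropic propagation of chaos for Kac's particle approximation of the homogeneous Landau equation with Maxwellian molecules. For initial densities with finite weighted entropy, the normalized relative entropy is $O(N^{-1})$ uniformly in time if and only if the fourth moment is finite. With twelve moments and H\"older continuity in $L^1$, the relative entropy of the $k$-particle marginal is $O(k^2/N^2)$, uniformly in time and in $1\le k\le N$. We give a matching lower bound. The proof transports the initial score along the particle flow and combines a vanishing Gaussian regularization with an entropy-cost inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Landau equation for Maxwellian molecules}

We study the equation
\begin{equation}\label{eq:landau}
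\p_t f=\int_{\R^3}(\nabla_v-\nabla_w)\cdot\Big(a(v-w)(\nabla_v-\nabla_w)\big(f(v)f(w)\big)\Big)\ud w,\qquad a(z)=|z|^2\Id-z\otimes z.
\end{equation}
Throughout, $f_0$ is a probability measure on $\R^3$, identified with its density when it has one, and
\begin{equation}\label{eq:norm}
\int v f_0=0,\qquad \int |v|^2f_0=3.
\end{equation}
We write $M_p=\int|v|^pf_0$ and $\jb v=(1+|v|^2)^{1/2}$. By Villani \cite{Villani}, the covariance $E(t)=\int v\otimes v\,f_t$ of the conservative solution equals $\Id+e^{-12t}(E(0)-\Id)$. Thus $f_t$ solves the linear Fokker--Planck equation with generator
\begin{equation}\label{eq:lin}
\big(a(v)+B(t)\big):\nabla^2-4v\cdot\nabla,\qquad B(t)=3\Id-E(t).
\end{equation}
Let $\eta\le2$ be the smallest eigenvalue of $B(0)$, so that $B(t)\ge\eta\Id$ for all $t$. We have $\eta>0$ unless $f_0$ is carried by a line.

\subsection{Kac's system for the Landau equation}

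For $N\ge2$, the Landau master equation is
\begin{equation}\label{eq:master}
\p_tF_N=L_NF_N=\frac1N\sum_{i<j}(\nabla_i-\nabla_j)\cdot\big(a(v^i-v^j)(\nabla_i-\nabla_j)F_N\big),\qquad F_N(0)=f_0^{\otimes N},
\end{equation}
where $\nabla_i=\nabla_{v^i}$. Let $A_\alpha z=\mathbf e_\alpha\times z$ for $\alpha=1,2,3$. Since $a(z)=\sum_\alpha A_\alpha z\otimes A_\alpha z$,
\[
L_N=\frac1N\sum_{i<j}\sum_\alpha(\Omega_{ij}^\alpha)^2,\qquad \Omega_{ij}^\alpha=A_\alpha(v^i-v^j)\cdot(\nabla_i-\nabla_j).
\]
Hence $F_N(t)$ is the law of the solution of the linear Stratonovich system
\[
\ud V^i=\sqrt{2/N}\sum_{j\ne i}\sum_\alpha A_\alpha(V^i-V^j)\circ\mathrm d W^{ij}_\alpha ,
\]
where the $W_\alpha^{ij}=W_\alpha^{ji}$, $i<j$, are independent Brownian motions. This system has the same generator as the one in \cite{Carrapatoso,FLW}. Each $\Omega_{ij}^\alpha$ generates rotations of $\R^{3N}$ which preserve the total momentum. Therefore
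\begin{equation}\label{eq:rot}
V(t)=R_tV(0),
\end{equation}
where $R_t$ is a random orthogonal matrix independent of $V(0)$. The law of $R_t$ is invariant under relabeling of the particles.

\subsection{Main results}

Let $H(\mu|\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\ud\mu$, let $H_N=H/N$, and let $F_{N,k}$ be the marginal of $F_N$ on $k$ particles. Feng, Liu and Wang \cite{FLW} proved that for every $\delta>0$,
\[
\sup_{t\ge0}H_N\big(F_N(t)|f_t^{\otimes N}\big)\le C_\delta N^{-1/2+\delta}.
\]
They assume a Gaussian upper bound on $f_0$, pointwise bounds on three derivatives of $\log f_0$, and $\int f_0^2e^{|v|^2/2}<\infty$. Our first result gives the optimal rate and identifies the moment condition for it. Constants $C$ never depend on $N$, $k$ or time.

\begin{theo}[Optimal relative entropy estimate]\label{thm:global}
Let $f_0$ be a density satisfying \eqref{eq:norm} and
\begin{equation}\label{eq:K0}
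K_0=\int_{\R^3}\jb v^2f_0\log^+f_0\ud v<\infty.
\end{equation}
If $M_4<\infty$, there is a constant $C$ depending only on $K_0,M_4,\eta$ such that for all $N\ge2$,
\[
\sup_{t\ge0}H_N\big(F_N(t)|f_t^{\otimes N}\big)\le\frac CN.
\]
If $M_4=\infty$, this estimate fails for every constant $C$.
\end{theo}

Condition \eqref{eq:K0} holds for every bounded density satisfying \eqref{eq:norm}. By subadditivity, Theorem \ref{thm:global} bounds the relative entropy of $F_{N,k}$ by $Ck/N$. Our second result squares this bound.

\begin{theo}[Optimal local estimate]\label{thm:local}
Let $f_0$ be a density satisfying \eqref{eq:norm} and $M_{12}<\infty$. Assume that for some $\sigma\in(0,1]$ and $K_1<\infty$,
\begin{equation}\label{eq:holder}
\|f_0(\cdot+z)-f_0\|_{L^1}\le K_1|z|^\sigma,\qquad z\in\R^3.
\end{equation}
Then there is a constant $C$ depending only on $K_1,\sigma,M_{12},\eta$ such that for all $1\le k\le N$,
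\[
\sup_{t\ge0}H\big(F_{N,k}(t)|f_t^{\otimes k}\big)\le C\frac{k^2}{N^2}.
\]
In particular, $\sup_{t\ge0}\|F_{N,k}(t)-f_t^{\otimes k}\|_{L^1}\le Ck/N$.
\end{theo}

Condition \eqref{eq:holder} holds if $f_0$ has bounded variation, and so if it has finite Fisher information. The initial data of \cite{FLW} satisfy the hypotheses of both theorems. For anisotropic data, both rates are attained at every positive time.

\begin{prop}[Lower bound]\label{prop:lower}
Assume \eqref{eq:norm} and $M_4<\infty$. There is $c>0$ depending only on $M_4$ such that for all $t\ge0$ and $1\le k\le N$,
\[
H\big(F_{N,k}(t)|f_t^{\otimes k}\big)\ge c\,|E(0)-\Id|^2(1-e^{-12t})^2\frac{k^2}{N^2}.
\]
\end{prop}

In Wasserstein distance no regularity is needed. Let $\mu_N(t)=\frac1N\sum_i\delta_{V^i(t)}$, and let $\cW_p$ be the Wasserstein distance for the Euclidean norm.

\begin{theo}[Wasserstein estimates]\label{thm:wass}
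Let $f_0$ be a probability measure satisfying \eqref{eq:norm}, $M_4<\infty$ and $\eta>0$. Then, with $C$ depending only on $M_4$ and $\eta$,
\[
\sup_{t\ge0}\frac1N\cW_2^2\big(F_N(t),f_t^{\otimes N}\big)\le\frac CN,\qquad \sup_{t\ge0}\E\,\cW_1(\mu_N(t),f_t)\le CN^{-1/3}.
\]
If $M_p<\infty$ for some $p>4$, then $\sup_{t\ge0}\E\,\cW_2^2(\mu_N(t),f_t)\le CN^{-1/2}$, where $C$ also depends on $p$ and $M_p$.
\end{theo}

The last two bounds improve the rates $N^{-1/4+\delta}$ of \cite{FLW} and $N^{-1/3+\delta}$ of Fournier--Guillin \cite{FG17}, respectively. The rate for $\cW_1$ is optimal, because a measure with $N$ atoms is at distance at least $cN^{-1/3}$ from a given bounded density on $\R^3$.

\begin{rem}
We do not know whether the weight $\jb v^2$ in \eqref{eq:K0} can be removed, or whether finite entropy can replace \eqref{eq:holder}. The number of moments in Theorem \ref{thm:local} is not optimized. The proofs use the linearity of \eqref{eq:rot} and do not cover other potentials.
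\end{rem}

\subsection{Discussion on the method}

We regard the master equation as $N$ copies of the limit equation perturbed by a drift. This drift involves the score $\nabla\log F_N$ rather than $\nabla\log f$. By \eqref{eq:rot}, the score is a conditional expectation of $R_t\nabla\log F_N(0)$. Velocities and scores therefore move under the same linear flow, starting from independent pairs, and the size of the drift follows from a computation of polynomial moments. Its total squared norm is of order one. The contraction of the limit dynamics turns this into an entropy bound that is uniform in time, without logarithmic derivative estimates or a logarithmic Sobolev inequality.

For rough data we convolve with a Gaussian whose variance decreases to zero at the time of observation. The convolution commutes with the particle flow, and the backward diffusion that it creates is absorbed by the ellipticity of \eqref{eq:lin}. The cost is the integral of a weighted Fisher information along the heat flow, which is controlled by a weighted entropy.

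For the marginals, the same argument shows that the likelihood ratio is rarely large. On the remaining region we use duality, and a second application of Duhamel's formula gains the missing factor.

\subsection{Related works}

Propagation of chaos for collisional models goes back to Kac \cite{Kac}; see Mischler--Mouhot \cite{MM} for uniform-in-time results on the Boltzmann equation. For \eqref{eq:master}, uniform rates in Wasserstein distance are due to Carrapatoso \cite{Carrapatoso} and Fournier--Guillin \cite{FG17}. The relative entropy method of Jabin--Wang \cite{JW} was applied to a Nanbu-type Landau system in \cite{CFGJW} and to Kac's system in \cite{FLW}, which is the closest work to ours. We take from \cite{FLW} the affine stochastic representation of the limit equation and the use of backward solutions. Our Lemma \ref{lem:moments} extends the moment and covariance estimates of that paper to pairs of configurations.

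For Coulomb interactions, Feng--Wang \cite{FW} recently proved $H_N\le CN^{-1}\exp(Ct\sqrt{\log N})$ and a uniform bound $C\exp(-c(\log N)^{1/5})$. They separate a high-energy part of $F_N$, and we make a similar splitting in Section \ref{sec:global}.

The rate $k^2/N^2$ was discovered by Lacker \cite{Lacker} for interactions in the drift. Lacker--Le Flem \cite{LLF} made it uniform in time using logarithmic Sobolev inequalities. Grass--Guillin--Poquet \cite{GGP} obtained it on bounded time intervals on the torus, for a small bounded interaction in the diffusion coefficient. These works use the BBGKY hierarchy, and their assumptions exclude \eqref{eq:master}.

Several of our tools are known. The commutation of Maxwellian collisions with Gaussian convolution is classical; see Bobylev \cite{Bobylev}. The vector fields $\Omega^\alpha_{ij}$ appear in Guillen--Silvestre \cite{GS}. Lemma \ref{lem:cost} combines the entropy bound for perturbed drifts, as in \cite{BRS}, with coupling by change of measure \cite{ATW}. Related combinations are used by Altschuler--Chewi \cite{AC} and, for propagation of chaos, by Huang \cite{Huang}.

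\subsection{Outline of the article}

Section \ref{sec:limit} contains two estimates for the limit dynamics. In Section \ref{sec:evol} we regularize the particle system and compute the perturbing drift, which is estimated in Section \ref{sec:lln}. Theorems \ref{thm:global} and \ref{thm:wass} are proved in Section \ref{sec:global}. Theorem \ref{thm:local} and Proposition \ref{prop:lower} are proved in Section \ref{sec:local}.

\section{Entropy-cost and smoothing estimates for the limit dynamics}\label{sec:limit}

Assume $\eta>0$, and fix a terminal time $T>0$ and an integer $k\ge1$. For $0\le t\le T$ set
\[
\kappa=\eta/2,\qquad\theta_t=\min(T-t,1),\qquad\ep_t=\kappa\theta_t,\qquad\widehat B(t)=B(t)+(4\ep_t+\ep_t')\Id .
\]
Then $\kappa\Id\le\widehat B(t)\le7\Id$. The operator
\[
\cM_t=\sum_{i\le k}\Big[\big(a(v^i)+\widehat B(t)\big):\nabla_i^2-4v^i\cdot\nabla_i\Big]
\]
generates $k$ independent copies of
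\begin{equation}\label{eq:sde}
\ud x_t=-2x_t\ud t+\sqrt2\sum_\alpha A_\alpha x_t\circ\mathrm dW_t^\alpha+\big(2\widehat B(t)\big)^{1/2}\ud\beta_t,
\end{equation}
where $W$ and $\beta$ are independent Brownian motions in $\R^3$. We write $P_{s,t}$ for the transition operators, acting on functions from the left and on measures from the right.

Let $\Phi_{s,t}$ be the flow of \eqref{eq:sde} without its last term. It depends only on $W$ and equals $e^{-2(t-s)}$ times a rotation. Given $W$ and $x_s$, the vector $x_t$ is Gaussian with mean $\Phi_{s,t}x_s$ and covariance
\begin{equation}\label{eq:cov}
\Sigma_{s,t}=2\int_s^t\Phi_{r,t}\widehat B(r)\Phi_{r,t}^{\mathsf T}\ud r,\qquad C^{-1}\Id\le\frac{\Sigma_{s,t}}{\min(t-s,1)}\le C\Id.
\end{equation}
For $k$ copies, $\Phi$ and $\Sigma$ denote the corresponding block diagonal matrices.

The same description, with $B$ in place of $\widehat B$, applies to $f_t$. In particular, $f_t$ converges weakly to the standard Gaussian $\gamma$ as $t\to\infty$, and $\int|v|^pf_t\le C_p(1+M_p)$. Since $\ep_T=0$,
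\[
e^{-4T}\ep_0+\int_0^Te^{-4(T-t)}(4\ep_t+\ep_t')\ud t=0.
\]
A comparison of the conditional covariances therefore gives
\begin{equation}\label{eq:endpoint}
(e^{\ep_0\Delta}f_0)^{\otimes k}P_{0,T}=f_T^{\otimes k}.
\end{equation}

\begin{lem}[Entropy-cost inequality]\label{lem:cost}
Let $(\nu_t)_{0\le t\le T}$ be a weakly continuous curve of probability measures on $\R^{3k}$ with bounded second moments. Let $U$ be a Borel vector field with $\int_0^T\|U_t\|_{L^2(\nu_t)}\ud t<\infty$, and suppose that
\begin{equation}\label{eq:FP}
\frac{\mathrm d}{\mathrm dt}\int\psi\ud\nu_t=\int(\cM_t\psi+U_t\cdot\nabla\psi)\ud\nu_t,\qquad\psi\in C_c^\infty(\R^{3k}).
\end{equation}
Put $\bar\nu=\nu_0P_{0,T}$. Then, with $C$ depending only on $\eta$,
\begin{align}
\cW_2(\nu_T,\bar\nu)&\le\int_0^Te^{-2(T-t)}\|U_t\|_{L^2(\nu_t)}\ud t,\label{eq:costW}\\
H(\nu_T|\bar\nu)&\le C\int_0^Te^{-2(T-t)}\|U_t\|_{L^2(\nu_t)}^2\ud t.\label{eq:costH}
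\end{align}
If the right side of the following inequality is finite, then $h=\mathrm d\nu_T/\mathrm d\bar\nu$ exists and
\begin{equation}\label{eq:costT}
\int(\log h-1)_+\ud\nu_T\le C\Big(\int_0^Te^{-2(T-t)}\|U_t\|_{L^4(\nu_t)}^2\ud t\Big)^2.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1: Synchronous coupling.} We use the superposition principle \cite[Theorem 2.5]{Trevisan}: a weakly continuous probability solution of a Fokker--Planck equation, with Borel coefficients integrable against $\nu_t\ud t$, is the family of marginals of a solution of the martingale problem. Hence, on some filtered probability space, there is a process $x$ with marginals $\nu_t$ which solves $k$ copies of \eqref{eq:sde} with the additional drift $U_t=U_t(x_t)$.

Let $\bar x$ solve the system without this drift, with the same initial value and noises. Then $\bar x_T$ has law $\bar\nu$, and variation of constants gives
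\[
x_T=\bar x_T+\Phi_{0,T}D_T,\qquad D_t=\int_0^t\Phi_{0,s}^{-1}U_s\ud s.
\]
This proves \eqref{eq:costW}.

{\bf Step 2: Moving the drift to the last unit of time.} Let $T_0=(T-1)_+$, and define the adapted processes
\[
\widetilde U_t=\one_{\{t\ge T_0\}}(U_t+\Phi_{0,t}D_{T_0}),\qquad g_t=\big(2\widehat B(t)\big)^{-1/2}\widetilde U_t.
\]
Either $T-T_0=1$ or $D_{T_0}=0$, so $\int_0^T\Phi_{0,t}^{-1}\widetilde U_t\ud t=D_T$. Thus $x_T$ is also the terminal value of the solution of \eqref{eq:sde} driven by $W$ and $\beta+\int_0^\cdot g_t\ud t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:action}
\cA:=\int_0^T|g_t|^2\ud t\le C\int_0^Te^{-2(T-t)}|U_t|^2\ud t.
\end{equation}

{\bf Step 3: Change of measure.} Suppose first that $\cA$ is bounded, and put $\cN=\int_0^Tg_t\cdot\mathrm d\beta_t$. By Girsanov's theorem, $x_T$ has law $\bar\nu$ under $\mathbb Q=e^{-\cN-\cA/2}\mathbb P$. Hence $h(x_T)=\E_{\mathbb Q}[e^{\cN+\cA/2}|x_T]$. The functions $y\log y$ and $y(\log y-1)_+$ are convex. Jensen's inequality and the Burkholder--Davis--Gundy inequality give $H(\nu_T|\bar\nu)\le\E\cA/2$ and
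\[
\int(\log h-1)_+\ud\nu_T\le\E(\cN+\cA/2-1)_+\le C\E(\cN^4+\cA^2)\le C\E\cA^2.
\]
In general, we stop $g$ when its energy reaches $n$ and let $n\to\infty$. If $\cA<\infty$ almost surely, the terminal values converge almost surely to $x_T$. Both functionals are weakly lower semicontinuous, since the two convex functions are superlinear. Now \eqref{eq:action} and Minkowski's inequality give \eqref{eq:costH} and \eqref{eq:costT}.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:local}. Consider an operator
\begin{equation}\label{eq:D}
\cD=\sum_{i\le k}\big(\mathsf d(v^i):\nabla_i^2+\mathsf b\cdot\nabla_i\big),
\end{equation}
where $\mathsf d$ is a fixed affine matrix-valued function and $\mathsf b$ is a fixed vector. Put $\varrho(v)=(\sum_{i\le k}\jb{v^i}^2)^{1/2}$.

\begin{lem}[Smoothing of backward solutions]\label{lem:smooth}
For $\varphi\in C_c^\infty(\R^{3k})$ and $0\le r\le s<T$, let
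\[
u_s=P_{s,T}\varphi,\qquad\psi_{r,s}=P_{r,s}\cD u_s,\qquad\chi_r=(P_{r,T}\varphi^2)^{1/2}.
\]
Then, with $C$ depending only on $\eta,\mathsf d,\mathsf b$,
\[
|\nabla u_r|\le Ce^{-2(T-r)}\theta_r^{-1/2}\chi_r,\qquad
|\psi_{r,s}|\le Ce^{-2(T-s)}\theta_r^{-1}\varrho\chi_r,\qquad
|\nabla\psi_{r,s}|\le Ce^{-2(T-r)}\theta_r^{-3/2}\varrho\chi_r.
\]
\end{lem}

\begin{proof}
Start the process from $v$ at time $r$. We can write $x_T=\Phi_{r,T}v+\Sigma_{r,T}^{1/2}G$, where $G$ is a standard Gaussian vector independent of $W$. Let $\E_G$ denote expectation given $W$. For a vector $y$ and a polynomial $\Pi(G)$, both possibly depending on $W$, integration by parts gives
\begin{equation}\label{eq:gibp}
\E_G[\Pi\;y\cdot\nabla\varphi(x_T)]=\E_G[\varphi(x_T)\,\delta_{\hat y}\Pi],\qquad \hat y=\Sigma_{r,T}^{-1/2}y,\quad\delta_{\hat y}\Pi=(\hat y\cdot G)\Pi-\hat y\cdot\nabla_G\Pi.
\end{equation}
The polynomial $\delta_{\hat y}\Pi$ is centered. If $\Pi$ has degree at most three, its Hermite expansion in the direction $\hat y$ shows that $\|\delta_{\hat y}\Pi\|_{L^2(G)}\le2|\hat y|\,\|\Pi\|_{L^2(G)}$. Taking $\Pi=1$ and $y=\Phi_{r,T}n$, with $n$ a unit vector, proves the first bound.

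Since the flow is affine, the Markov property gives
\[
\psi_{r,s}(v)=\sum_{i\le k}\E\Big[\Phi^i_{s,T}\mathsf d(x_s^i)(\Phi^i_{s,T})^{\mathsf T}:\nabla_i^2\varphi(x_T)+\Phi^i_{s,T}\mathsf b\cdot\nabla_i\varphi(x_T)\Big].
\]
As $\mathsf d$ is affine, we may replace $x_s^i$ by $\E[x_s^i|W,G]=\Phi^i_{r,s}v^i+K^iG^i$. Here $K^i$ depends on $W$ and is bounded, because $K^i(K^i)^{\mathsf T}\le\Sigma^i_{r,s}$. Removing the derivatives from $\varphi$ by \eqref{eq:gibp}, we obtain
\[
\psi_{r,s}(v)=\E[\varphi(x_T)\Pi],\qquad\Pi=\sum_{i\le k}\Pi^i.
\]
Each $\Pi^i$ is a centered polynomial of degree at most three in $G^i$, is affine in $v^i$, and satisfies
\[
\|\Pi^i\|_{L^2(G)}\le Ce^{-2(T-s)}\theta_r^{-1}\jb{v^i},\qquad\|\nabla_{v^i}\Pi^i\|_{L^2(G)}\le Ce^{-2(T-r)}\theta_r^{-1}.
\]
Polynomials with different indices are orthogonal in $L^2(G)$, which gives the second bound. Finally, for a unit vector $n$ and $y=\Phi_{r,T}n$,
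\[
n\cdot\nabla\psi_{r,s}(v)=\E\Big[\varphi(x_T)\Big(\sum_{i\le k}n^i\cdot\nabla_{v^i}\Pi^i+\delta_{\hat y}\Pi\Big)\Big].
\]
Since $|\hat y|\le Ce^{-2(T-r)}\theta_r^{-1/2}$, the third bound follows.
\end{proof}

\section{Evolution of the regularized system and preliminary results}\label{sec:evol}

For configurations $x,y\in(\R^3)^N$, define
\[
m_x=\frac1N\sum_ix^i,\quad e_x=\frac1N\sum_i|x^i|^2,\quad S_{xy}=\frac1N\sum_ix^i\otimes y^i,\quad\Theta_{xy}=\frac1N\sum_i|x^i|^2|y^i|^2.
\]
We write $\|\cdot\|_p$ for the $L^p$ norm on the underlying probability space.

\subsection{Evolution of the regularized system}

Let $V(0)$ have law $p_0^{\otimes N}$, where $p_0$ has a finite fourth moment. Later $p_0$ will be $f_0$ or a truncation of it, while $E(t)$ and $\cM_t$ are always those of $f_0$. Let $Z$ be an independent standard Gaussian vector in $\R^{3N}$. For $0<\ep\le1$ put $p^\ep=e^{\ep\Delta}p_0$ and
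\begin{equation}\label{eq:score}
X^\ep(0)=V(0)+\sqrt{2\ep}Z,\qquad\xi^{\ep,i}(0)=\nabla\log p^\ep\big(X^{\ep,i}(0)\big)=-\frac{\E[Z^i|X^{\ep,i}(0)]}{\sqrt{2\ep}}.
\end{equation}
We transport both vectors by the same flow:
\[
X^\ep(t)=R_tX^\ep(0),\qquad\xi^\ep(t)=R_t\xi^\ep(0),\qquad X_t=X^{\ep_t}(t),\qquad\xi_t=\xi^{\ep_t}(t).
\]

The law of $X^\ep(t)$ solves the master equation in $t$. It also solves the heat equation in $\ep$, because $R_tZ$ is a standard Gaussian vector independent of $R_tV(0)$. Therefore, for $t<T$,
\begin{equation}\label{eq:path}
\frac{\mathrm d}{\mathrm dt}\E\phi(X_t)=\E\big[(L_N+\ep_t'\Delta)\phi(X_t)\big].
\end{equation}
Integrating $\phi\circ R_t$ by parts at time zero, conditionally on $R_t$, gives
\begin{equation}\label{eq:ibp}
\E[\nabla_j\phi(X_t)]=-\E[\xi_t^j\phi(X_t)].
\end{equation}
We apply these formulas only to smooth functions which are compactly supported, or, when $p_0$ has twelve moments, which grow together with their derivatives at most like $|v|^5$.

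Let $a(v,w)=(v\cdot w)\Id-\frac12(v\otimes w+w\otimes v)$ be the polarization of $a$. Define the following functions of the configuration $v$:
\begin{gather*}
m=m_v,\qquad q=S_{vv}-E(t)-2\ep_t\Id,\\
\mathsf a^{ii}=(\tr q)\Id-q-2a(v^i,m),\qquad\mathsf a^{ij}=-\frac2Na(v^i,v^i-v^j)\quad(i\ne j).
\end{gather*}
Inside expectations they are evaluated at $X_t$. We omit the time index when no confusion can arise.

\begin{lem}[The perturbing drift]\label{lem:defect}
Let $\psi$ depend only on $v^1,\dots,v^k$. Then $(L_N+\ep_t'\Delta)\psi=(\cM_t+\cR_1+\cR_2)\psi$, where
\[
\cR_1\psi=\sum_{i\le k}\big(\mathsf a^{ii}:\nabla_i^2\psi+4m\cdot\nabla_i\psi\big),\qquad\cR_2\psi=\sum_{i\ne j\le k}\mathsf a^{ij}:\nabla_i\nabla_j\psi.
\]
Put $\tau_k=\sum_{j\le k}\xi^j$ and $\Lambda_k=\sum_{j\le k}(\xi^j\otimes X^j+\Id)$. For $i\le k$, let $J^i=J_1^i+J_2^i$ with
\begin{equation}\label{eq:J}
J_1^i=2m-\mathsf a^{ii}\xi^i,\qquad J_2^i=\frac2Na(X^i)\tau_k-\frac1N\big(2\Lambda_k-\Lambda_k^{\mathsf T}-(\tr\Lambda_k)\Id\big)X^i-\frac2NX^i.
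\end{equation}
Then $\E[\cR_l\psi]=\E[J_l\cdot\nabla\psi]$ for $l=1,2$. More generally, for a function $Y$ of all $N$ velocities,
\begin{equation}\label{eq:YJ}
\E[Y(\cR_1+\cR_2)\psi]=\E\sum_{i\le k}\Big(YJ^i-\sum_{j\le k}\mathsf a^{ij}\nabla_jY\Big)\cdot\nabla_i\psi.
\end{equation}
\end{lem}

\begin{proof}
Expanding \eqref{eq:master} gives
\[
L_N\psi=\sum_{i\le k}\Big[\frac1N\sum_{j\le N}a(v^i-v^j):\nabla_i^2\psi-4(v^i-m)\cdot\nabla_i\psi\Big]-\frac1N\sum_{i,j\le k}a(v^i-v^j):\nabla_i\nabla_j\psi.
\]
The average over $j\le N$ equals $a(v^i)+B(t)+4\ep_t\Id+\mathsf a^{ii}$. In the last sum, write $a(v^i-v^j)=a(v^i,v^i-v^j)+a(v^j,v^j-v^i)$ and exchange $i$ and $j$ in the second part. This proves the decomposition.

We have $\nabla\cdot a(z)=-2z$ and $\nabla_w\cdot a(v,w)=-v$. Hence $\nabla_i\cdot\mathsf a^{ii}=2m$, and $\nabla_j\cdot\mathsf a^{ij}=-2v^i/N$ for $j\ne i$. Apply \eqref{eq:ibp} to the derivative $\nabla_j$ in $Y\mathsf a^{ij}:\nabla_i\nabla_j\psi$. We obtain the stated identities, with $J_1^i$ as in \eqref{eq:J} and
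\[
J_2^i=\frac2N\sum_{j\le k}\big[a(X^i,X^i-X^j)\xi^j+X^i\big]-\frac2NX^i.
\]
This agrees with \eqref{eq:J}, because $2a(v,w)\xi-2v=(2\Lambda-\Lambda^{\mathsf T}-(\tr\Lambda)\Id)v$ when $\Lambda=\xi\otimes w+\Id$.
\end{proof}

Let $\nu_t$ be the law of $(X_t^1,\dots,X_t^k)$. By \eqref{eq:path} and Lemma \ref{lem:defect}, this weakly continuous curve satisfies \eqref{eq:FP} with
\begin{equation}\label{eq:U}
U_t=\E[J_t|X_t^1,\dots,X_t^k],\qquad\|U_t\|_{L^p(\nu_t)}\le\|J_t\|_p.
\end{equation}
It starts at $(p^{\ep_0})^{\otimes k}$ and ends at the law of $(V^1(T),\dots,V^k(T))$.

\subsection{Some preliminary results}

Define an operator on $3\times3$ matrices by $\cC S=8S+4S^{\mathsf T}-4(\tr S)\Id$. It has eigenvalue $0$ on multiples of $\Id$, eigenvalue $4$ on antisymmetric matrices, and eigenvalue $12$ on traceless symmetric matrices. In particular, $E(t)=e^{-t\cC}E(0)$.

\begin{lem}[Moments along the flow]\label{lem:moments}
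Let $x(t)=R_tx(0)$ and $y(t)=R_ty(0)$, with initial values independent of $R$. Then $m_x$ and $e_x$ are conserved, and the following statements hold.
\begin{enumerate}
\item If $x(0)$ is exchangeable, then $\|x^1(t)\|_{2n}\le C_n\|x^1(0)\|_{2n}$ for every integer $n\ge1$.
\item $\E[\Theta_{xy}(t)|x(0),y(0)]\le\Theta_{xy}(0)+2e_xe_y$.
\item $S_{xy}(t)=e^{-t\cC}S_{xy}(0)+(1-e^{-t\cC})(m_x\otimes m_y)+\cN_t$, where $\cN_t$ is centered and
\[
\|\cN_t\|_p^2\le\frac{C_p}N\sup_{s\le t}\|\Theta_{xy}(s)+e_xe_y\|_{p/2},\qquad p\ge2.
\]
This bound also holds conditionally on the initial values.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(x,y)$ has generator $L=\frac1N\sum_{i<j,\alpha}(\Omega_{ij}^\alpha)^2$, where each field acts on both configurations. Let $\Gamma(\phi,\phi')=\frac1N\sum_{i<j,\alpha}\Omega_{ij}^\alpha\phi\,\Omega_{ij}^\alpha\phi'$. Direct computation gives
\[
L|x^i|^2=4(e_x-|x^i|^2),\qquad\Gamma(|x^i|^2,|x^i|^2)=\frac4N\sum_j|x^i\times x^j|^2\le4e_x|x^i|^2.
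\]
Thus $L|x^i|^{2n}\le-4n|x^i|^{2n}+4n^2e_x|x^i|^{2n-2}$. Young's inequality and $\E e_x^n\le\E|x^1(0)|^{2n}$ prove (1). The same formulas give
\[
L(|x^i|^2|y^i|^2)\le-8|x^i|^2|y^i|^2+4e_y|x^i|^2+4e_x|y^i|^2+8\sqrt{e_xe_y}\,|x^i||y^i|.
\]
Averaging over $i$ yields $L\Theta_{xy}\le-8\Theta_{xy}+16e_xe_y$, which proves (2).

For (3), put $T_{ij}=(x^i-x^j)\otimes(y^i-y^j)$. Then $\Omega_{ij}^\alpha S_{xy}=\frac1N[A_\alpha,T_{ij}]$ and $\Omega_{ij}^\alpha T_{ij}=2[A_\alpha,T_{ij}]$. Moreover,
\[
\sum_{i<j}T_{ij}=N^2(S_{xy}-m_x\otimes m_y),\qquad2\sum_\alpha[A_\alpha,[A_\alpha,S]]=-\cC S.
\]
Hence $\mathrm dS_{xy}=-\cC(S_{xy}-m_x\otimes m_y)\ud t+\mathrm dM_t$. The martingale $M$ is traceless, and its quadratic variation grows at rate at most
\[
\frac C{N^3}\sum_{i<j}|T_{ij}|^2\le\frac CN(\Theta_{xy}+e_xe_y).
\]
Take $\cN_t=\int_0^te^{-(t-s)\cC}\ud M_s$. Since $\cC\ge4$ on traceless matrices, the Burkholder--Davis--Gundy and Minkowski inequalities give the bound.
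\end{proof}

We also need an estimate for partial sums. If $\zeta^1,\dots,\zeta^N$ are exchangeable with average $\bar\zeta$, then
\begin{equation}\label{eq:sampling}
\Big\|\sum_{j\le k}\zeta^j\Big\|_p\le k\|\bar\zeta\|_p+C_p\sqrt k\,\|\zeta^1\|_p,\qquad p\ge2.
\end{equation}
Indeed, given the unordered family, $\zeta^1,\dots,\zeta^k$ is a sample without replacement. By \cite[Theorem 4]{Hoeffding}, the expectation of a convex function of its sum is at most that for a sample with replacement. The Marcinkiewicz--Zygmund inequality, applied to each component, then gives \eqref{eq:sampling}.

\section{Law-of-large-numbers estimates}\label{sec:lln}

We first estimate the full drift. Put
\[
w_N(v)=\jb v^2+\frac{\jb v^4}N,\qquad\cI(\ep)=1+\int_{\R^3}w_N\frac{|\nabla p^\ep|^2}{p^\ep}\ud v.
\]

\begin{prop}[Quadratic estimate]\label{prop:L2}
Let $k=N$, and suppose that
\begin{equation}\label{eq:p0}
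\int\jb v^4p_0+N\Big|\int vp_0\Big|^2+N\Big|\int v\otimes v\,p_0-E(0)\Big|^2\le K.
\end{equation}
Then $\E|J_t|^2\le C\cI(\ep_t)\le C'/\ep_t$ for $t<T$, with constants depending only on $K$.
\end{prop}

\begin{proof}
The last inequality follows from \eqref{eq:score} and Jensen's inequality. Fix $\ep=\ep_t$. By \eqref{eq:J},
\[
|J|^2\le CN\Big(|m|^2+|q|^2e_\xi+|m|^2\Theta_{X\xi}+|m_\xi|^2\Theta_{XX}+|S_{\xi X}+\Id|^2e_X\Big)+Ce_X.
\]

{\bf Step 1: Reduction to the initial time.} Condition on $(X^\ep(0),\xi^\ep(0))$. Each product above contains at most one factor which is not conserved, and we estimate that factor by Lemma \ref{lem:moments}. Let $q_0=S_{XX}(0)-E(0)-2\ep\Id$. We use
\[
|m|^2\le e_X,\qquad e_X^2\le\Theta_{XX},\qquad|m|^2e_X\le C(|m|^2+|q_0|^2).
\]
The last inequality follows from $e_X\le C(1+|q_0|)$, by considering $|q_0|\le1$ and $|q_0|>1$ separately. We obtain
\begin{multline}\label{eq:initial}
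\E|J_t|^2\le C\E\Big[N|m|^2(1+e_\xi+\Theta_{X\xi})+N|q_0|^2e_\xi+N|m_\xi|^2\Theta_{XX}+N|S_{\xi X}+\Id|^2e_X\\+\Theta_{XX}e_\xi+\Theta_{X\xi}e_X+e_X\Big],
\end{multline}
where all quantities on the right are taken at time zero.

{\bf Step 2: The initial averages.} Consider averages $\bar\zeta,\bar w,\bar w'$ of $N$ independent copies of a triple $(\zeta,w,w')$ with $w,w'\ge0$. Separating one index from the others gives
\begin{align*}
N\E[|\bar\zeta|^2\bar w]&\le\frac2N\E[|\zeta|^2w]+2\big(\E|\zeta|^2+N|\E\zeta|^2\big)\E w,\\
\E[\bar w\bar w']&\le\frac1N\E[ww']+\E w\,\E w'.
\end{align*}
In \eqref{eq:initial}, $\zeta$ is one of $X^1$, $X^1\otimes X^1-E(0)-2\ep\Id$, $\xi^1$ and $\xi^1\otimes X^1+\Id$. The first two satisfy $N|\E\zeta|^2\le K$. The last two are centered, by integration by parts.

In each term, the product $|\zeta|^2w$ or $ww'$ is at most $C\jb{X^1}^4\jb{\xi^1}^2$. One of its two factors is at most $C\jb{X^1}^4$, and the other is at most $C\jb{X^1}^2\jb{\xi^1}^2$. Hence every term is bounded by $C\E[w_N(X^1)\jb{\xi^1}^2]\le C\cI(\ep)$.
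\end{proof}

For the marginals we need higher integrability.

\begin{prop}[Higher moments]\label{prop:Lp}
Assume the hypotheses of Theorem \ref{thm:local}, and let $p_0=f_0$. Put $\omega_t=\theta_t^{-1/2+\delta}$ with $\delta=\sigma/46$. For $t<T$ and $i\le k\le N$,
\[
\|X^i\|_{12}\le C,\qquad\|m\|_{12}+\|q\|_6\le\frac C{\sqrt N},\qquad\|J_2^i\|_4\le C\omega_t\frac{\sqrt k}N,\qquad\|J^i\|_4\le\frac{C\omega_t}{\sqrt N}.
\]
\end{prop}

\begin{proof}
Fix $\ep=\ep_t$. The gradient of the heat kernel has integral zero, so \eqref{eq:holder} gives
\[
\|\xi^{\ep,1}(0)\|_1=\|\nabla p^\ep\|_{L^1}\le C\ep^{(\sigma-1)/2}.
\]
By \eqref{eq:score}, $\|\xi^{\ep,1}(0)\|_{24}\le C\ep^{-1/2}$. Interpolation gives $\|\xi^{\ep,1}(0)\|_{12}\le C\omega_t$. By Lemma \ref{lem:moments}(1), the bounds $\|X^i\|_{12}\le C$ and $\|\xi^i\|_{12}\le C\omega_t$ hold at all times in $[0,t]$.

The four variables $\zeta$ in the preceding proof are now all centered. The Marcinkiewicz--Zygmund inequality at time zero and Lemma \ref{lem:moments}(3) with $p=6$ give
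\[
\|m\|_{12}+\|q\|_6\le CN^{-1/2},\qquad\|m_\xi\|_{12}+\|S_{\xi X}+\Id\|_6\le C\omega_tN^{-1/2}.
\]
By \eqref{eq:sampling}, $\|\tau_k\|_{12}+\|\Lambda_k\|_6\le C\omega_t\sqrt k$. H\"older's inequality in \eqref{eq:J} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:global} and \ref{thm:wass}}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Assume first that $M_4<\infty$. Fix $T>0$ and take $k=N$. We will use the elementary inequality
\begin{equation}\label{eq:young}
y\log^-y\le\jb v\,y+e^{-\jb v},\qquad y\ge0,\ v\in\R^3.
\end{equation}

{\bf Step 1: Splitting the initial law.} Let $p_0=z_N^{-1}f_0\one_{\{|v|^2\le3N\}}$, where $z_N$ is the normalizing constant. Then $z_N\ge1-1/N$, so $z_N^N\ge1/4$. Since $\int_{|v|^2>3N}|v|^2f_0\le M_4/N$, condition \eqref{eq:p0} holds with $K$ depending only on $M_4$.

For the system started from $f_0^{\otimes N}$, consider the event $\mathcal B=\{\max_i|V^i(0)|^2>3N\}$, and put $b=\mathbb P(\mathcal B)$. Let $F'$ and $F''$ be the laws of $V(T)$ conditioned on $\mathcal B^c$ and on $\mathcal B$. By convexity,
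\begin{equation}\label{eq:split}
H\big(F_N(T)|f_T^{\otimes N}\big)\le H(F'|f_T^{\otimes N})+bH(F''|f_T^{\otimes N}),
\end{equation}
where the last term is omitted if $b=0$.

{\bf Step 2: The truncated part.} The law $F'$ is the evolution of $p_0^{\otimes N}$. By \eqref{eq:endpoint}, the measure $\bar\nu=(p^{\ep_0})^{\otimes N}P_{0,T}$ is at most $4f_T^{\otimes N}$. Lemma \ref{lem:cost}, \eqref{eq:U} and Proposition \ref{prop:L2} therefore give
\[
H(F'|f_T^{\otimes N})\le\log4+C\int_0^Te^{-2(T-t)}\cI(\ep_t)\ud t\le C+C\int_0^1\cI(\ep)\ud\ep.
\]
To bound the last integral, we use the weighted de Bruijn identity
\begin{equation}\label{eq:bruijn}
\frac{\mathrm d}{\mathrm d\ep}\int w_Np^\ep\log p^\ep=-\int w_N\frac{|\nabla p^\ep|^2}{p^\ep}+\int(\Delta w_N)\,p^\ep\log p^\ep .
\end{equation}
It is valid for $\ep>0$ because $p_0$ has compact support. We have $|\Delta w_N|\le Cw_N$, and $w_N\le C\jb v^2$ on the support of $p_0$. For $\ep\le1$, Jensen's inequality and \eqref{eq:young} give, respectively,
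\begin{align*}
\int w_Np^\ep\log^+p^\ep&\le C\int w_Np_0\log^+p_0\le C(1+K_0),\\
\int w_Np^\ep\log^-p^\ep&\le C+C\int w_N\jb vp_0\le C(1+M_4).
\end{align*}
Integrating \eqref{eq:bruijn} over $[\ep,1]$ and letting $\ep\to0$ shows that $\int_0^1\cI\le C$. Thus $H(F'|f_T^{\otimes N})\le C$.

{\bf Step 3: The remaining part.} Put $\ell=\min(T,1)^{1/2}$. Partition $\R^3$ into cubes of side $\ell$, and let $\bar f$ be equal on each cube to the average of $f_0$ there. The weight $\jb v$ varies by a bounded factor on each cube. Hence \eqref{eq:young} yields
\begin{equation}\label{eq:fbar}
\int\jb v^2f_0\log^-\bar f\le C\int\jb v^2\bar f\log^-\bar f\le C.
\end{equation}

Let $\Phi=\Phi_{0,T}$ for one particle. Since $\E\Phi=e^{-4T}\Id$ and $\Phi$ is a contraction, $\E|\Phi-\Id|^2\le C\ell^2$. In the Gaussian representation of $f_T$, keep only the initial velocities in the cube containing a given point $w$. By \eqref{eq:cov},
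\[
f_T(v)\ge c\bar f(w)\,\E\exp\Big(-C\ell^{-2}\big(|v-w|^2+|\Phi-\Id|^2|w|^2\big)\Big).
\]
Jensen's inequality then gives
\begin{equation}\label{eq:logf}
-\log f_T(v)\le\log^-\bar f(w)+C\jb w^2+C\ell^{-2}|v-w|^2.
\end{equation}
We apply this with $v=V^i(T)$ and $w=V^i(0)$. Since $L_Nv^i=-4(v^i-m)$ and the energy is conserved,
\[
\E\big[|V(T)-V(0)|^2\big|V(0)\big]=2(1-e^{-4T})\sum_i|V^i(0)-m|^2\le8\ell^2|V(0)|^2.
\]

The law $F''$ is a mixture of rotations of its initial value. By convexity its entropy does not exceed the initial one, so
\[
b\int F''\log F''\le b\log\frac1b+\E\Big[\one_{\mathcal B}\sum_i\log f_0(V^i(0))\Big].
\]
Put $g=\log^+f_0+\log^-\bar f+C\jb v^2$. Then $\int\jb v^2gf_0\le C$ by \eqref{eq:K0} and \eqref{eq:fbar}. Combining the last three displays, and using $\one_{\mathcal B}\le\sum_j\one_{\{|V^j(0)|^2>3N\}}$, we get
\begin{align*}
bH(F''|f_T^{\otimes N})&\le1+\E\Big[\one_{\mathcal B}\sum_ig(V^i(0))\Big]\\
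&\le1+N\int_{|v|^2>3N}gf_0+N^2\int_{|v|^2>3N}f_0\int gf_0
\le1+(1+M_4)\int\jb v^2gf_0\le C.
\end{align*}
Together with \eqref{eq:split} and Step 2, this proves the upper bound.

{\bf Step 4: Necessity of the fourth moment.} Suppose that $H(F_N(t)|f_t^{\otimes N})\le K$ for all $N$ and $t$. Let $\zeta^i=|v^i|^2-3$ and $\Xi_N=N^{-1/2}\sum_i\zeta^i$. The law of $\Xi_N$ under $F_N(t)$ does not depend on $t$. Its law under $f_t^{\otimes N}$ converges weakly, as $t\to\infty$, to its law under $\gamma^{\otimes N}$.

Relative entropy decreases under maps and is lower semicontinuous. Hence the law of $\Xi_N$ under $f_0^{\otimes N}$ has entropy at most $K$ relative to its law under $\gamma^{\otimes N}$. Since $\sup_N\int e^{|\Xi_N|/4}\gamma^{\otimes N}<\infty$, the entropy inequality gives $\sup_N\int|\Xi_N|f_0^{\otimes N}<\infty$. By the lower Marcinkiewicz--Zygmund inequality with exponent one,
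\[
\sup_N\int\Big(\frac1N\sum_i(\zeta^i)^2\Big)^{1/2}f_0^{\otimes N}<\infty.
\]
The strong law of large numbers and Fatou's lemma now imply $M_4<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wass}]
Take $p_0=f_0$ and $k=N$. By \eqref{eq:endpoint}, \eqref{eq:costW} and Proposition \ref{prop:L2},
\[
\cW_2\big(F_N(T),f_T^{\otimes N}\big)\le C\int_0^Te^{-2(T-t)}\theta_t^{-1/2}\ud t\le C.
\]
An optimal coupling therefore provides an empirical measure $\bar\mu_N$ of $N$ independent samples from $f_T$ with $\E\,\cW_2^2(\mu_N(T),\bar\mu_N)\le C/N$. In dimension three, \cite[Theorem 1]{FG15} gives $\E\,\cW_1(\bar\mu_N,f_T)\le CN^{-1/3}$ under a second moment bound. It also gives $\E\,\cW_2^2(\bar\mu_N,f_T)\le CN^{-1/2}$ under a moment bound of order $p>4$. The moments of $f_T$ are bounded uniformly in $T$, so the triangle inequality completes the proof.
\end{proof}

\section{Sharp local propagation of chaos}\label{sec:local}

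Assume the hypotheses of Theorem \ref{thm:local}, and take $p_0=f_0$. Fix $T>0$ and $k\le N$. Recall that $\nu_r$ is the law of $(X_r^1,\dots,X_r^k)$, and put
\[
\hat\nu_r=\nu_rP_{r,T},\qquad0\le r\le T.
\]
By \eqref{eq:endpoint}, this family joins $\hat\nu_0=f_T^{\otimes k}$ to $\hat\nu_T=F_{N,k}(T)$. We first bound the difference of the endpoints in weak form.

\begin{lem}[Weak error]\label{lem:weak}
For every $\varphi\in C_c^\infty(\R^{3k})$,
\[
\Big|\int\varphi\,\big(F_{N,k}(T)-f_T^{\otimes k}\big)\Big|\le C\frac kN\sup_{0\le r\le T}\|\varphi\|_{L^2(\hat\nu_r)}.
\]
\end{lem}

\begin{proof}
By homogeneity we may assume that the supremum is at most one. In the notation of Lemma \ref{lem:smooth}, this means $\|\chi_r(X_r)\|_2\le1$ for all $r$. The function $u_s$ has bounded derivatives and solves $\p_su_s+\cM_su_s=0$. By \eqref{eq:path} and Lemma \ref{lem:defect},
\begin{equation}\label{eq:duhamel1}
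\int\varphi\,\big(F_{N,k}(T)-f_T^{\otimes k}\big)=\int_0^T\E[\cR_1u_s(X_s)]\ud s+\int_0^T\E[J_2\cdot\nabla u_s(X_s)]\ud s.
\end{equation}

{\bf Step 1: Interactions among the $k$ particles.} Proposition \ref{prop:Lp} gives $\|J_2\|_2\le C\omega_sk/N$. By Lemma \ref{lem:smooth}, the last integral in \eqref{eq:duhamel1} is bounded in absolute value by
\[
C\frac kN\int_0^Te^{-2(T-s)}\theta_s^{-1+\delta}\ud s\le C\frac kN.
\]

{\bf Step 2: A second Duhamel formula.} The operator $\cR_1$ is a sum of nine terms $Y\cD$, with $\cD$ of the form \eqref{eq:D}. Here $Y$ is a coordinate of $m$, the trace of $q$, or a coordinate of the traceless part of $q$. Fix one such term. The formula for $LS_{xy}$ in the proof of Lemma \ref{lem:moments} gives
\[
(\p_r+L_N+\ep_r'\Delta)Y=-\lambda Y+\lambda\mathsf r,\qquad|\mathsf r|\le C|m|^2,
\]
with $\lambda=0$ in the first two cases and $\lambda=12$ in the third.

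The function $\psi_{r,s}=P_{r,s}\cD u_s$ solves $\p_r\psi_{r,s}+\cM_r\psi_{r,s}=0$, and it grows at most linearly together with its derivatives. Apply \eqref{eq:path} to $Y\psi_{r,s}$, and use the product rule and \eqref{eq:YJ}. Solving the resulting linear equation in $r$ gives
\begin{equation}\label{eq:duhamel2}
\E[Y\cD u_s(X_s)]=e^{-\lambda s}\E[Y\psi_{0,s}(X_0)]+\int_0^se^{-\lambda(s-r)}\E\big[(\lambda\mathsf r\,\psi_{r,s}+J_Y\cdot\nabla\psi_{r,s})(X_r)\big]\ud r,
\end{equation}
where $Y$, $\mathsf r$ and $J_Y$ are taken at the same time as $X$, and for $i\le k$,
\[
J_Y^i=YJ^i-\sum_{j\le k}\mathsf a^{ij}\nabla_jY+\frac2N\sum_{j\le N}a(X^i-X^j)(\nabla_i-\nabla_j)Y+2\ep_r'\nabla_iY.
\]
Since $|\nabla_jY|\le C\jb{X^j}/N$, the last three terms are bounded by
\[
\frac CN\Big(\jb{X^i}^3+\frac1N\sum_{j\le N}\jb{X^j}^3\Big).
\]
Proposition \ref{prop:Lp} therefore gives $\|J_Y^i\|_{12/5}\le\|Y\|_6\|J^i\|_4+C/N\le C\omega_r/N$. Summing squares over $i\le k$ and using the same proposition, we have
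\begin{equation}\label{eq:JY}
\|J_Y\|_{12/5}\le C\omega_r\frac{\sqrt k}N,\qquad\|\varrho(X_r)\|_{12}\le C\sqrt k,\qquad\|\mathsf r\|_6\le\frac CN.
\end{equation}

{\bf Step 3: Integration in time.} At time zero, $Y$ is an average of $N$ independent centered variables. Hence $\|\E[Y|X_0^1,\dots,X_0^k]\|_6\le C\sqrt k/N$. By Lemma \ref{lem:smooth} and H\"older's inequality, the first term on the right of \eqref{eq:duhamel2} is bounded by
\[
C\frac kN\theta_0^{-1}e^{-2(T-s)}.
\]
Its integral over $0\le s\le T$ is at most $Ck/N$, because $\int_0^Te^{-2(T-s)}\ud s\le\theta_0$.

For the other terms, note that $\lambda e^{-\lambda(s-r)}\le12e^{-2(s-r)}$ and $\frac5{12}+\frac1{12}+\frac12=1$. By \eqref{eq:JY} and Lemma \ref{lem:smooth}, the integrand in \eqref{eq:duhamel2} is bounded by
\[
Ce^{-2(T-r)}\Big(\frac{\sqrt k}N\theta_r^{-1}+\frac kN\omega_r\theta_r^{-3/2}\Big)\le C\frac kNe^{-2(T-r)}\theta_r^{-2+\delta}.
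\]
Integration over $0\le r\le s\le T$ gives at most
\[
C\frac kN\int_0^T(T-r)e^{-2(T-r)}\theta_r^{-2+\delta}\ud r\le C\frac kN.
\]
This bounds the first integral in \eqref{eq:duhamel1} and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $\bar\nu=f_T^{\otimes k}$.

{\bf Step 1: Large values of the likelihood ratio.} Fix $r\in[0,T]$. The curve equal to $\nu_t$ for $t\le r$, and to $\nu_rP_{r,t}$ for $t\ge r$, satisfies \eqref{eq:FP} with drift $U_t\one_{\{t\le r\}}$ and ends at $\hat\nu_r$. By \eqref{eq:U} and Proposition \ref{prop:Lp},
\[
\|U_t\|_{L^4(\nu_t)}^2\le\sum_{i\le k}\|J_t^i\|_4^2\le C\frac kN\theta_t^{-1+2\delta}.
\]
Lemma \ref{lem:cost} shows that $h_r=\mathrm d\hat\nu_r/\mathrm d\bar\nu$ exists and satisfies
\begin{equation}\label{eq:tail}
\int(\log h_r-1)_+\ud\hat\nu_r\le C\frac{k^2}{N^2}.
\end{equation}
In particular, $\hat\nu_r(h_r>e^2)\le Ck^2/N^2$. For $|\varphi|\le1$, it follows that
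\[
\|\varphi\|_{L^2(\hat\nu_r)}^2\le e^2\|\varphi\|_{L^2(\bar\nu)}^2+Ck^2/N^2.
\]

{\bf Step 2: Conclusion.} Put $h=h_T$. By Step 1 and Lemma \ref{lem:weak},
\[
\Big|\int\varphi(h-1)\ud\bar\nu\Big|\le C\frac kN\Big(\|\varphi\|_{L^2(\bar\nu)}+\frac kN\Big)
\]
for all $\varphi\in C_c^\infty$ with $|\varphi|\le1$. By dominated convergence, this extends to all measurable $\varphi$ with $|\varphi|\le1$. Choose $\varphi=(h-1)/(h+1)$, and let
\[
\mathsf D=\int\frac{(h-1)^2}{h+1}\ud\bar\nu\le2.
\]
Since $\|\varphi\|^2_{L^2(\bar\nu)}\le\mathsf D$, we get $\mathsf D\le C\frac kN(\sqrt{\mathsf D}+\frac kN)$. Hence $\mathsf D\le Ck^2/N^2$. Finally, considering $y\le e$ and $y>e$ separately shows that
\[
y\log y-y+1\le(e+1)\frac{(y-1)^2}{y+1}+y(\log y-1)_+,\qquad y\ge0.
\]
Take $y=h$, integrate against $\bar\nu$, and use \eqref{eq:tail} with $r=T$. This gives $H(F_{N,k}(T)|f_T^{\otimes k})\le Ck^2/N^2$. The $L^1$ bound follows from Pinsker's inequality.
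\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $S=E(0)-\Id$, which we may assume to be nonzero. The momentum is conserved, so $\E[m\otimes m]=E(0)/N$ at all times. Lemma \ref{lem:moments}(3) and exchangeability give
\[
\E[V^1\otimes V^1]=E(t)+\frac{1-e^{-12t}}NS.
\]
Expanding $\E[m\otimes m]$ then gives $\E[V^1\otimes V^2]=(1-e^{-12t})S/N$. Consequently, the function $\Psi=\frac1kS:(\sum_{i\le k}v^i)^{\otimes2}$ satisfies
\[
\int\Psi\,\big(F_{N,k}(t)-f_t^{\otimes k}\big)=(1-e^{-12t})|S|^2\frac kN.
\]
By Lemma \ref{lem:moments}(1) and \eqref{eq:sampling} with $p=4$, the integral of $\Psi^2$ against either measure is at most $C|S|^2$, with $C$ depending only on $M_4$. For any probability measures $F$ and $G$,
\[
\Big(\int\Psi(F-G)\Big)^2\le2\int\Psi^2(F+G)\int(\sqrt F-\sqrt G)^2\le2H(F|G)\int\Psi^2(F+G).
\]
Taking $F=F_{N,k}(t)$ and $G=f_t^{\otimes k}$ proves the proposition.
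\end{proof}

\end{document}
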